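# Stochastic integral mappings with full domain via mixtures of stable distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nonrandom function $f$ on an open interval, let $\Phi_f$ send an infinitely divisible distribution $\mu$ on $\mathbb R^d$ to the law of the improper integral of $f$ with respect to the random measure generated by $\mu$. Sato (2007) proved that $\Phi_f$, or any of its modifications, is defined for all $\mu$ exactly when $f$ is square-integrable and vanishes off a set of finite measure. A short proof is given, starting from the definition of the integral. No description of the domains by Lévy–Khintchine triplets is used. Sufficiency comes from dominated convergence, and necessity from Fatou's lemma and one mixture of stable distributions. The companion results for distributions of type A or B are obtained in the same way.

2020 *Mathematics Subject Classification.* 60E07, 60G51, 60H05.

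## 1. Introduction

In Sato (2007) a mapping
$$\Phi_f(\mu)=\mathcal L\Big(\int_{a+}^{b-}f(s)X^{(\mu)}(ds)\Big)$$
is attached to each real-valued measurable function $f$ on $(a,b)$, where $-\infty\le a<b\le\infty$. Here $\mu$ is infinitely divisible, $X^{(\mu)}$ is the corresponding homogeneous independently scattered random measure, and $\mathcal L$ stands for the law. That paper grew out of the question of how large the domain of $\Phi_f$ can be. Its main answer, Theorem 6.1, is that the domain contains every $\mu$ if and only if
$$\int_a^b 1_{\{f(s)\ne0\}}\,ds<\infty\quad\text{and}\quad\int_a^b f(s)^2\,ds<\infty. \tag{1.1}$$
The answer is the same for five notions of definability, and it is unchanged if only purely non-Gaussian $\mu$ are considered. We give a direct proof of this theorem.

The original proof has two layers. First the domains are described by the triplet $(A,\nu,\gamma)$ of $\mu$. This is done in Theorems 2.6, 3.5, 3.6, and 4.2 of Sato (2007), whose proofs rely on Sato (2006a,b,c), in the line of the integrability criterion of Rajput and Rosiński (1989). Then the resulting conditions, notably
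$$\int_a^b ds\int_{\mathbb R^d}(|f(s)x|^2\wedge1)\,\nu(dx)<\infty, \tag{1.2}$$
are examined. Sufficiency of (1.1) needs an estimate of the centering term, and necessity needs two constructions of Lévy measures, one for each half of (1.1).

The closest later work is Barndorff-Nielsen, Rosiński, and Thorbjørnsen (2008), who determine when a general $\Upsilon$-transformation is defined on all Lévy measures. This concerns (1.2), so that the first layer is still needed to reach the stochastic integrals. Fageot and Humeau (2021) study the integrands of Lévy white noises on the basis of the Rajput–Rosiński criterion. A recent full account of that criterion is in Riedle (2026).

Our proof omits the first layer, and (1.2) never appears in it. The two integrals in (1.1) are the values at $\alpha=0$ and $\alpha=2$ of
$$m(\alpha)=\int_{\{f\ne0\}}|f(s)|^\alpha\,ds\in[0,\infty].$$
For $0<\alpha<2$, integration of $f$ simply multiplies the stable cumulant function $-|z|^\alpha$ by $m(\alpha)$. If (1.1) fails, there are indices with $m(\alpha_n)\ge2^n$. For the cumulant function $-\sum_n2^{-n}|z|^{\alpha_n}$, the integral would then have a characteristic function vanishing at every $z\neq0$, which is impossible.

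The ingredients are classical. The construction of integrals through characteristic functions is standard; see Urbanik and Woyczyński (1967). Our Lemmas 2.3 and 2.4 are an easy case and an easy one-sided version of the formula in Proposition 2.6 of Rajput and Rosiński (1989). For the role of $m(\alpha)$ in stable integrals see Samorodnitsky and Taqqu (1994). Mixtures over the index of stability occur in Urbanik (1973) and, in the study of ranges of these mappings, in Maejima and Sato (2009). Summing ever worse examples with small weights is the usual condensation argument, which Sato (2007) applies to the size of the jumps. Our contribution is to apply it to the index of stability, where exact scaling replaces the analysis of triplets.

Section 2 contains the definitions and two lemmas. The theorem is proved in Section 3. Section 4, which is not needed for that proof, derives Theorems 6.2 and 6.5 of Sato (2007) by the same method.

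We close this section with notation. The dimension $d$, the interval $(a,b)$, and the function $f$ are fixed. Write $ID$ for the class of infinitely divisible distributions on $\mathbb R^d$. Each $\mu\in ID$ has characteristic function $\widehat\mu=e^{C_\mu}$, where the continuous function $C_\mu$ is given by
$$C_\mu(z)=-\tfrac12\langle z,Az\rangle+\int_{\mathbb R^d}\big(e^{i\langle z,x\rangle}-1-i\langle z,x\rangle1_{\{|x|\le1\}}\big)\nu(dx)+i\langle\gamma,z\rangle .$$
The integrand is bounded in modulus by $|z|^2|x|^2/2$ for $|x|\le1$ and by $2$ for $|x|>1$. Hence, with a constant $K$ depending on $\mu$,
$$|C_\mu(z)|\le K(1+|z|^2). \tag{1.3}$$
Write $ID_0$ for the class of $\mu\in ID$ with $A=0$. Put
$$\psi_\mu=-\operatorname{Re}C_\mu\ge0,\qquad J_\mu(z)=\int_a^b\psi_\mu(f(s)z)\,ds\in[0,\infty].$$

Apart from measure theory, Sections 2 and 3 use three textbook facts. These are the Lévy–Khintchine representation (Theorem 8.1 of Sato (1999)), the completeness of convergence in probability, and the fact that random vectors tend to $0$ in probability if their characteristic functions tend to $1$ pointwise.

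## 2. Stochastic integrals and their characteristic functions

We recall the setting of Sato (2007). For $\mu\in ID$, the random measure $X=X^{(\mu)}$ is defined on the bounded Borel sets of $\mathbb R$. It is countably additive, its values on disjoint sets are independent, and $X(B)$ has characteristic function $\exp(\operatorname{Leb}(B)C_\mu(z))$.

Let $\mathcal B^0$ be the class of Borel sets contained in compact subintervals of $(a,b)$. For a simple function $h=\sum_{j=1}^nr_j1_{B_j}$ with disjoint Borel sets $B_j$, and for $B\in\mathcal B^0$, put $\int_Bh\,dX=\sum_jr_jX(B\cap B_j)$. This is linear in $h$, and independence gives
$$E\exp\Big(i\Big\langle z,\int_Bh\,dX\Big\rangle\Big)=\exp\int_BC_\mu(h(s)z)\,ds. \tag{2.1}$$

**Definition 2.1.** The function $f$ is *locally $X$-integrable* if there are simple functions $f_n\to f$ a.e. such that $\int_Bf_n\,dX$ converges in probability for each $B\in\mathcal B^0$. The limit is $\int_Bf\,dX$. We write $Y_{p,q}=\int_{(p,q]}f\,dX$ for $a<p<q<b$.

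This is the usual integral of Urbanik and Woyczyński (1967) and Rajput and Rosiński (1989). As the notation presupposes, it does not depend on the approximating sequence.

**Definition 2.2.** Each of the following five domains consists of those $\mu\in ID$ for which $f$ is locally $X^{(\mu)}$-integrable and the stated condition holds.

1. $\mathfrak D^0(\Phi_f)$ (absolute definability): $\int_a^b|C_\mu(f(s)z)|\,ds<\infty$ for all $z$.
2. $\mathfrak D(\Phi_f)$: $Y_{p,q}$ converges in probability as $p\downarrow a$, $q\uparrow b$. The law of the limit is $\Phi_f(\mu)$.
3. $\mathfrak D(\Phi_{f,\mathrm{es}})$ (essential): $Y_{p,q}-g(p,q)$ so converges for some nonrandom $g$. The set of all limit laws is $\Phi_{f,\mathrm{es}}(\mu)$.
4. $\mathfrak D(\Phi_{f,\mathrm c})$ (compensated): $\mu*\delta_{-\theta}\in\mathfrak D(\Phi_f)$ for some $\theta\in\mathbb R^d$.
5. $\mathfrak D(\Phi_{f,\mathrm{sym}})$ (symmetrized): $\mu^{\mathrm{sym}}\in\mathfrak D(\Phi_f)$. Here $\mu^{\mathrm{sym}}$ has cumulant function $-2\psi_\mu$ and generates the difference of two independent copies of $X^{(\mu)}$.

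The only inclusion among these that we use is $\mathfrak D(\Phi_f)\subset\mathfrak D(\Phi_{f,\mathrm{es}})$, obtained by taking $g=0$.

**Lemma 2.3.** *Let $\mu\in ID$ and $\beta>0$. Suppose that $|C_\mu(z)|\le K(1+|z|^\beta)$ for all $z$ and that $m(0)+m(\beta)<\infty$. Then $\mu\in\mathfrak D^0(\Phi_f)\cap\mathfrak D(\Phi_f)$, and (2.1) holds for $h=f$.*

*Proof.* Since $C_\mu(0)=0$, every function $h$ with $|h|\le2|f|$ satisfies
$$|C_\mu(h(s)z)|\le K\big(1+|2f(s)z|^\beta\big)1_{\{f(s)\ne0\}}. \tag{2.2}$$
For each $z$ the right-hand side is integrable over $(a,b)$.

Take simple functions $f_n\to f$ with $|f_n|\le|f|$. By (2.1), (2.2), and dominated convergence, the characteristic function of $\int_B(f_n-f_k)\,dX$ tends to $1$ as $n,k\to\infty$. Thus $\int_Bf_n\,dX$ is Cauchy in probability for each $B\in\mathcal B^0$, and $f$ is locally $X$-integrable. Dominated convergence also carries (2.1) from $f_n$ to $f$. Taking $h=f$ in (2.2), we get $\mu\in\mathfrak D^0(\Phi_f)$.

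For $a<p'\le p<q\le q'<b$, the difference $Y_{p',q'}-Y_{p,q}$ is the integral of $f$ over $(p',p]\cup(q,q']$. By (2.1) and (2.2) with $h=f$, its characteristic function at each $z$ tends to $1$ as $p\downarrow a$, $q\uparrow b$, uniformly in $p',q'$. So $Y_{p,q}$ is Cauchy in probability, and $\mu\in\mathfrak D(\Phi_f)$. ∎

**Lemma 2.4.** *If $\mu\in\mathfrak D(\Phi_{f,\mathrm{es}})$ and $\rho\in\Phi_{f,\mathrm{es}}(\mu)$, then $|\widehat\rho(z)|\le e^{-J_\mu(z)}$ for all $z$. In particular, $J_\mu$ is finite near $0$.*

*Proof.* Let $f_n$ be as in Definition 2.1. A nonrandom shift does not change the modulus of a characteristic function. As $\psi_\mu$ is continuous and nonnegative, (2.1) and Fatou's lemma give
$$\big|Ee^{i\langle z,Y_{p,q}-g(p,q)\rangle}\big|=\lim_{n\to\infty}\exp\Big(-\int_p^q\psi_\mu(f_n(s)z)\,ds\Big)\le\exp\Big(-\int_p^q\psi_\mu(f(s)z)\,ds\Big).$$
Now let $p\downarrow a$ and $q\uparrow b$. The last assertion follows because $\widehat\rho$ is continuous and $\widehat\rho(0)=1$. ∎

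## 3. Functions $f$ with the largest possible domains

The following is Theorem 6.1 of Sato (2007), together with the supplement stated after it.

**Theorem 3.1.** *Each of the five conditions below implies all the others.*

(a) $\mathfrak D^0(\Phi_f)=ID$.

(b) $\mathfrak D(\Phi_{f,\mathrm{es}})=ID$.

(c) $\mathfrak D^0(\Phi_f)\supset ID_0$.

(d) $\mathfrak D(\Phi_{f,\mathrm{es}})\supset ID_0$.

(e) $f$ *satisfies (1.1), that is,* $m(0)+m(2)<\infty$.

*This remains true if $\Phi_{f,\mathrm{es}}$ in (b) or (d) is changed to $\Phi_f$, $\Phi_{f,\mathrm c}$, or $\Phi_{f,\mathrm{sym}}$.*

We first check that our test distributions exist and have no Gaussian part.

**Lemma 3.2.** *Let $0<\alpha_n<2$, $c_n\ge0$, and $c=\sum_{n=1}^\infty c_n<\infty$. Then there is $\mu\in ID_0$ with*
$$C_\mu(z)=-\sum_{n=1}^\infty c_n|z|^{\alpha_n}. \tag{3.1}$$

*Proof.* For $0<\alpha<2$, the function $z\mapsto\int(1-\cos\langle z,x\rangle)|x|^{-d-\alpha}dx$ is finite, positive for $z\ne0$, radial, and homogeneous of degree $\alpha$. So a constant multiple $\nu_\alpha$ of $|x|^{-d-\alpha}dx$ satisfies $\int(1-\cos\langle z,x\rangle)\nu_\alpha(dx)=|z|^\alpha$. For $\nu=\sum_nc_n\nu_{\alpha_n}$ we obtain
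$$\int(1-\cos\langle z,x\rangle)\,\nu(dx)=\sum_nc_n|z|^{\alpha_n}\le c(1+|z|^2).$$
Integration in $z$ against the standard Gaussian distribution gives $\int(1-e^{-|x|^2/2})\nu(dx)\le c(1+d)$. Hence $\nu$ is a symmetric Lévy measure, and the triplet $(0,\nu,0)$ yields (3.1). ∎

*Proof of Theorem 3.1.* It suffices to show that all five domains equal $ID$ if (e) holds, and that some $\mu\in ID_0$ lies outside all five if (e) fails.

*Step 1.* Suppose that (e) holds. By (1.3), Lemma 2.3 with $\beta=2$ applies to every $\mu\in ID$. Thus $\mathfrak D^0(\Phi_f)=\mathfrak D(\Phi_f)=ID$. By Definition 2.2, the other three domains then equal $ID$ as well.

*Step 2.* Suppose that (e) fails. Fatou's lemma gives
$$m(0)\le\liminf_{\alpha\downarrow0}m(\alpha),\qquad m(2)\le\liminf_{\alpha\uparrow2}m(\alpha).$$
Hence there are $\alpha_n\in(0,2)$ with $2^n\le m(\alpha_n)\le\infty$. Let $\mu\in ID_0$ be given by (3.1) with $c_n=2^{-n}$. For every $z\ne0$,
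$$J_\mu(z)=\sum_{n=1}^\infty2^{-n}m(\alpha_n)|z|^{\alpha_n}\ge\sum_{n=1}^\infty(1\wedge|z|^2)=\infty .$$
So $\mu\notin\mathfrak D^0(\Phi_f)$ by definition, and $\mu\notin\mathfrak D(\Phi_{f,\mathrm{es}})$ by Lemma 2.4.

Since $J_{\mu*\delta_{-\theta}}=J_\mu$ and $J_{\mu^{\mathrm{sym}}}=2J_\mu$, the same lemma excludes $\mu$, all $\mu*\delta_{-\theta}$, and $\mu^{\mathrm{sym}}$ from $\mathfrak D(\Phi_f)$. Therefore $\mu$ lies in none of the five domains. ∎

**Remark 3.3.** The proof shows that $ID_0$ in (c) and (d) can be replaced by any subclass of $ID$ containing the distributions (3.1). These are rotation invariant. They are also selfdecomposable, because $C_\mu(z)-C_\mu(rz)$ is again of the form (3.1) for $0<r<1$. Thus a domain that contains all rotation invariant selfdecomposable members of $ID_0$ is already the whole of $ID$.

**Example 3.4.** Let $f(s)=e^{-s}$ on $(0,\infty)$. Then $m(0)=\infty$ and $m(\alpha)=1/\alpha$ for $\alpha>0$, so Step 2 works with $\alpha_n=2^{-n}$. Next let $f(s)=s^{-1/2}$ on $(0,1)$. Then $m(2)=\infty$ and $m(\alpha)=2/(2-\alpha)$ for $\alpha<2$, so Step 2 works with $\alpha_n=2-2^{-n}$.

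In both cases infinitely many indices are needed. Indeed, if the sum (3.1) has finitely many terms, then $|C_\mu(2f(s)z)|$ is integrable and can serve as the majorant in the proof of Lemma 2.3.

## 4. Distributions of type A or B

Let $ID_{\mathrm{AB}}$ be the class of $\mu\in ID_0$ with $\int(|x|\wedge1)\nu(dx)<\infty$. The next result combines Theorems 6.2 and 6.5 of Sato (2007). The interval $(0,1)$ of indices now takes the place of $(0,2)$.

**Theorem 4.1.** *Each of the four conditions below implies all the others.*

(a) $ID_{\mathrm{AB}}\subset\mathfrak D^0(\Phi_f)$, *and $\Phi_f$ maps $ID_{\mathrm{AB}}$ into itself.*

(b) $ID_{\mathrm{AB}}\subset\mathfrak D(\Phi_{f,\mathrm{es}})$, *and $\Phi_{f,\mathrm{es}}(\mu)\subset ID_{\mathrm{AB}}$ for all $\mu\in ID_{\mathrm{AB}}$.*

(c) $ID_{\mathrm{AB}}\subset\mathfrak D^0(\Phi_f)$.

(d) $m(0)+m(1)<\infty$.

*Proof.* Let $Z$ be a Cauchy random vector with $Ee^{i\langle Z,x\rangle}=e^{-|x|}$. Its nonzero one-dimensional projections are Cauchy. Hence $\frac12\le P(|Z|\ge1)\le E|Z|^\alpha<\infty$ for $0<\alpha<1$, and $E\langle Z,AZ\rangle=\infty$ for every nonnegative-definite $A\ne0$. If $\rho\in ID$ has triplet $(A,\nu,\gamma)$, then
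$$E\psi_\rho(Z)=\tfrac12E\langle Z,AZ\rangle+\int(1-e^{-|x|})\,\nu(dx).$$
Consequently,
$$\rho\in ID_{\mathrm{AB}}\iff E\psi_\rho(Z)<\infty. \tag{4.1}$$
This test applies to the members of $\Phi_{f,\mathrm{es}}(\mu)$. Indeed, integrals of simple functions have laws in $ID$, and $ID$ is closed under shifts and weak limits (for the latter see Lemma 7.8 of Sato (1999)).

*Step 1.* We show that (d) implies (a), (b), and (c). Let $\mu\in ID_{\mathrm{AB}}$. Then $C_\mu(z)=\int(e^{i\langle z,x\rangle}-1)\nu(dx)+i\langle\gamma^0,z\rangle$ for some $\gamma^0$, so $|C_\mu(z)|\le K(1+|z|)$. Lemma 2.3 with $\beta=1$ gives $\mu\in\mathfrak D^0(\Phi_f)\cap\mathfrak D(\Phi_f)$ and (2.1) for $h=f$.

Taking moduli in (2.1) and passing to the limit, we find that $\psi_\rho=J_\mu$ for every $\rho\in\Phi_{f,\mathrm{es}}(\mu)$, including $\rho=\Phi_f(\mu)$. Moreover,
$$EJ_\mu(Z)=\int_a^bds\int(1-e^{-|f(s)x|})\,\nu(dx)\le(m(0)+m(1))\int(|x|\wedge1)\,\nu(dx)<\infty .$$
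Thus $\rho\in ID_{\mathrm{AB}}$ by (4.1).

*Step 2.* We show that (b) implies (d). If (d) fails, Fatou's lemma provides $\alpha_n\in(0,1)$ with $m(\alpha_n)\ge2^n$. Define $\mu$ by (3.1) with $c_n=2^{-n}/E|Z|^{\alpha_n}\le2^{1-n}$. Then $E\psi_\mu(Z)=1$, so $\mu\in ID_{\mathrm{AB}}$. On the other hand,
$$J_\mu(z)\ge\sum_{n=1}^\infty\frac{|z|^{\alpha_n}}{E|Z|^{\alpha_n}}, \tag{4.2}$$
so $EJ_\mu(Z)=\infty$. By Lemma 2.4, any $\rho\in\Phi_{f,\mathrm{es}}(\mu)$ satisfies $\psi_\rho\ge J_\mu$, and hence $\rho\notin ID_{\mathrm{AB}}$ by (4.1). Thus (b) fails.

*Step 3.* Since (a) contains (c), it remains to show that (c) implies (d). Absolute definability for $\delta_\gamma$ with $\gamma\ne0$ gives $m(1)<\infty$. If $m(0)=\infty$, the indices in Step 2 can be chosen in $(0,\frac12]$. Then $E|Z|^{\alpha_n}\le1+E|Z|^{1/2}$, and (4.2) gives $J_\mu(z)=\infty$ for $|z|=1$. So this $\mu\in ID_{\mathrm{AB}}$ is not in $\mathfrak D^0(\Phi_f)$, contrary to (c). ∎
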